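\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\title{Building long paths in Client--Waiter games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $(1:q)$ Client--Waiter game on the edges of $K_n$. For every fixed $\ell\ge2$, we show that the threshold bias for building a path with $\ell$ edges has order $n^{2^k/(2^k-1)}$, where $k=\lfloor\ell/2\rfloor$. For $q=cn$ with a constant $c\ge6$, the longest path that Client can guarantee has $(2+o(1))\log_2\log_2 n$ edges. This proves a conjecture of Dean and Krivelevich, which states that Client can build every fixed path against every linear bias. We also show that, for the same $q$, the largest component he can guarantee has $(\log n)^{1+o(1)}$ vertices.
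\end{abstract}

\section{Introduction}

A Client--Waiter game is a positional game given by a finite board and a family of \textit{winning sets}. In each round of the $(1:q)$ game, Waiter offers at least one and at most $q+1$ free elements of the board. Client claims one of them, and Waiter claims the others. Play continues until no element is free. Client wins if his elements include a winning set.

Client has the same aim as Maker in a Maker--Breaker game, but he can choose only among the elements he is offered. The books of Beck~\cite{beck2008} and Hefetz et al.~\cite{hefetz2014} give an introduction to these and other positional games.

Client--Waiter games were introduced by Beck~\cite{beck2002} under the name Chooser--Picker games. Bednarska-Bzd\k{e}ga~\cite{bednarska2013} proved general winning criteria for Waiter and applied them to the game in which Client wants a copy of a fixed graph. Hefetz et al.~\cite{hefetz2016} studied planarity, colorability and minor games. Krivelevich~\cite{krivelevich2019} showed that Client can build a cycle of linear length in $K_n$ when $q\le(1-\varepsilon)n/2$.

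Since Waiter may offer fewer than $q+1$ elements, a larger bias never hurts him. The largest $q$ for which Client wins is called the \textit{threshold bias} of the game.

Our board is $E(K_n)$. Let $\cP(n,q)$ be the largest number of edges in a path that Client can guarantee. Dean and Krivelevich~\cite[Theorem~1.3]{dean2016} proved that, for all positive integers $n$ and $k$,
\begin{equation}
\cP(n,q)<2k\qquad\text{whenever}\qquad q\ge3n^{2^k/(2^k-1)}.
\label{eq:DK}
\end{equation}
They also proved that $\cP(n,q)<3\ln\ln n$ for $q\ge n$ and large $n$. They left open whether \eqref{eq:DK} has a matching lower bound. In Conjecture~1.4 of the same paper, they conjectured the weaker statement that, for all constants $c$ and $\ell$, Client can build a path with $\ell$ edges against the bias $cn$ once $n$ is large.

We prove the conjecture and the matching lower bound.

\begin{theorem}\label{thm:main}
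Let $k,n,q$ be positive integers, and put $Q=q+1$. If $Q\ge n$ and
\begin{equation}
\left(2^{23k^2}\,\frac Qn\right)^{2^k}\le Q,
\label{eq:hyp}
\end{equation}
then Client has a strategy to build a path with $2k+1$ edges in the $(1:q)$ Client--Waiter game on $E(K_n)$.
\end{theorem}

Together with \eqref{eq:DK}, this gives the following.

\begin{theorem}\label{thm:threshold}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Fix $\ell\ge2$, and let $k=\lfloor\ell/2\rfloor$. The threshold bias for building a path with $\ell$ edges is $\Theta\bigl(n^{2^k/(2^k-1)}\bigr)$.
\item Fix $c>0$, and let $q=\lfloor cn\rfloor$. Then
$$
\cP(n,q)\ge2\log_2\log_2n-O(\log\log\log n).
$$
If $c\ge6$, then also $\cP(n,q)\le2\log_2\log_2n+O(1)$.
\end{enumerate}
\end{theorem}

This determines the order of the threshold bias for every fixed tree with at least two edges, because trees other than paths have threshold $\Theta(n)$. Indeed, Waiter can keep Client's degrees at most two when $q\ge n-2$ \cite[Proposition~1.1]{dean2016}, while for $q\le\varepsilon n$ with $\varepsilon$ small, Client's graph has enough edges to contain the given tree.

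Let $\cC(n,q)$ be the largest number of vertices in a component that Client can guarantee. Dean and Krivelevich~\cite[Theorem~1.2]{dean2016} showed that $\cC(n,q)<3^k$ for $q\ge6n^{2^k/(2^k-1)}$, and that $\cC(n,q)<(\ln n)^{\log_23+\varepsilon}$ for $q\ge1.6n$ and large $n$. Here too they had no matching lower bound. In Appendix~\ref{sec:components} we improve both estimates, the second for $q\ge6n$, and show that the correct exponent of $\log n$ is $1$.

The method is adapted from Forcan~\cite{forcan2026}, who proved that Avoider can avoid two cycles in Avoider--Enforcer games with a linear bias. Her potential, a variant of the Erd\H{o}s--Selfridge method~\cite{erdos1973}, has two terms. One is a sum over edges of a product of two component sizes, and the other is a sum over components. Avoider takes an edge of minimum product, so that the many edges removed in a round pay for his single edge. We use a potential of the same shape in the opposite direction. Client takes an edge with the heaviest possible endpoint, and this single edge pays for all the edges removed in the round. For components, this reversal is enough. For paths, we also need a system of labels that tells us which edges may be ignored.

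\subsection{Notation}

An edge is \textit{claimed} if it belongs to either player, and \textit{free} otherwise. We always write $Q=q+1$, and $O$ denotes the set of edges offered in the current round. Thus $1\le|O|\le Q$. Logarithms are to base $2$.

Quantities without a subscript are evaluated at the start of the current round. We add the subscript $+$ for their values at the end of that round, and write $\Psi_0$ for the value of the potential $\Psi$ before the first round.

Until the end of the proof of Theorem~\ref{thm:main}, the integers $k,n,q$ are fixed and satisfy its hypotheses.

\section{Path structure}
\label{sec:structure}

A \textit{label} is a subset of $\{1,\ldots,2k\}$, so there are $4^k$ labels. The \textit{depth} of a label $\alpha$ is $d(\alpha)=\max\alpha$, with $d(\varnothing)=0$. Write $\alpha\preceq\beta$ if $\alpha$ is an initial segment of $\beta$, that is, if
$$
\alpha=\beta\cap\{1,\ldots,d(\alpha)\}.
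$$
This is a partial order, and $\alpha\preceq\beta$ implies $d(\alpha)\le d(\beta)$.

Client maintains a set $U$ of \textit{active} vertices. Each $v\in U$ has a label $\alpha(v)$, and we put $d(v)=d(\alpha(v))$. It also has a path $P(v)$ in Client's graph, with $d(v)$ edges and with $v$ as an endpoint. The paths of different active vertices are vertex-disjoint. At the start, every vertex $v$ is active, has label $\varnothing$, and is the only vertex of $P(v)$.

A pair of active vertices is \textit{relevant} if their labels are comparable under $\preceq$. In particular, two active vertices with the same label form a relevant pair.

We next assign weights. Put
$$
a=4k+1,\qquad L=2^{17k^2},\qquad z=\frac{6aLQ}{n},
$$
and define
\begin{equation}
K_j=\frac{z^{2^j}}{6aQ}\quad(0\le j<k),
\qquad
K_j=2^{10k(j-k)}\quad(k\le j\le2k).
\label{eq:K}
\end{equation}
Since $a+1\le2^{3k}$, we have $z\le2^{23k^2}Q/n$. Hence $z^{2^k}\le Q$ by \eqref{eq:hyp}, and $6aQK_{k-1}^2=z^{2^k}/(6aQ)\le1=K_k$. It follows that
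\begin{equation}
K_{j+1}\ge6aQK_j^2\qquad(0\le j<k).
\label{eq:square}
\end{equation}
Also, $K_0=L/n$ and $Q\ge n$, so $QK_0\ge1$. Therefore
\begin{equation}
\frac1Q\le K_0\le K_1\le\cdots\le K_{2k}.
\label{eq:monotone}
\end{equation}

The \textit{weight} of an active vertex is $w(v)=K_{d(v)}$. For $S\subseteq U$, let $w(S)=\sum_{v\in S}w(v)$. The \textit{load} of an active vertex $v$ is
$$
m(v)=w\bigl(\{u\in U:\ uv\text{ is relevant and claimed}\}\bigr).
$$

A position is \textit{decided} if a free edge joins two active vertices that both have depth at least $k$. From such a position Client wins by waiting. That edge must be offered at some point, and by claiming it he joins two disjoint paths into a path with at least $2k+1$ edges.

\subsection{Client's strategy}
\label{subsec:strategy}

Suppose that the position is not decided and that Waiter offers $O$. For $v\in U$, let
$$
h(v)=w\bigl(\{u\in U:\ uv\in O,\ \alpha(u)\preceq\alpha(v)\}\bigr),
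$$
and put
$$
X=\{v\in U:\ h(v)\ge1\}.
$$
An ordered pair $(u,v)$ of active vertices is \textit{usable} if
$$
uv\in O,\qquad u\notin X,\qquad \alpha(u)\preceq\alpha(v).
$$
Client plays as follows.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If no pair is usable, he claims any offered edge and leaves $U$, the labels and the paths unchanged.
\item Otherwise, he chooses a usable pair $(x,y)$ for which $\delta=d(y)$ is maximum, and claims $xy$. If $\delta=2k$, then $P(y)$ together with $xy$ is a path with $2k+1$ edges, and he has won. If $\delta<2k$, he deactivates all vertices of $X\cup\{y\}$. He replaces $P(x)$ by $P(y)$ together with $xy$, and replaces the label of $x$ by $\alpha(x)\cup\{\delta+1\}$.
\item At the end of the round, as long as some active vertex $v$ has current load greater than $2d(v)+1$, he deactivates one such vertex.
\end{enumerate}
In (ii), we have $d(x)\le\delta$, so the new depth of $x$ is $\delta+1$. This is the length of its new path. The paths of the active vertices remain disjoint.

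Here is an example of the role of the labels. Suppose that Waiter offers all edges between a vertex $x$ with label $\varnothing$ and the vertices with label $\{1\}$, and nothing else. Client claims one of these edges, and $x$ receives the label $\{2\}$. The labels $\{1\}$ and $\{2\}$ are incomparable, so the edges that $x$ has just lost do not count toward its load. An edge between two vertices with label $\{1\}$ would instead produce the label $\{1,2\}$. Vertices of equal depth are thus separated according to how their paths were obtained.

\section{The potential function}
\label{sec:potential}

\subsection{Definition}

Define
\begin{equation}
B=\sum_{v\in U}\bigl(2d(v)+1\bigr)w(v),\qquad
\Phi=\sum_{\substack{uv\text{ relevant}\\\text{and claimed}}}w(u)w(v),\qquad
\Psi=B-\Phi.
\label{eq:potential}
\end{equation}
The sum $\Phi$ runs over unordered pairs. Waiter's offers increase $\Phi$, and Client answers by replacing vertices with a heavier one, which increases $B$.

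The terms of $\Psi$ that involve a given active vertex $v$ add up to
\begin{equation}
w(v)\bigl(2d(v)+1-m(v)\bigr).
\label{eq:vertex}
\end{equation}
Deactivating $v$ subtracts this quantity from $\Psi$. Since $2d(v)+1\le a$, a deactivation lowers $\Psi$ by at most $a\,w(v)$. A deactivation in step (iii) of the strategy raises $\Psi$.

\subsection{The invariant}

Before the first round, no edge is claimed and all $n$ vertices have depth zero. Hence
\begin{equation}
\Psi_0=nK_0=L.
\label{eq:initial}
\end{equation}
We shall show that, until Client wins or the position becomes decided, every round starts with
\begin{equation}
\Psi\ge L
\qquad\text{and}\qquad
m(v)\le2d(v)+1\quad\text{for all }v\in U.
\label{eq:invariant}
\end{equation}
Both conditions hold at the start, and step (iii) restores the second one after each round. We will also see that \eqref{eq:invariant} is impossible once all edges are claimed.

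\section{Extending a path}
\label{sec:extend}

\begin{lemma}\label{lem:class}
Assume \eqref{eq:invariant}. Let $S$ be a set of active vertices with a common label $\alpha$, no two of which are joined by a free edge. Then
$$
w(S)\le K_{d(\alpha)}+a.
$$
\end{lemma}

\begin{proof}
We may assume that $S$ contains a vertex $v$. Every other vertex of $S$ forms a relevant claimed pair with $v$. Thus $w(S)\le w(v)+m(v)\le K_{d(\alpha)}+a$.
\end{proof}

In the next three lemmas, the position is not decided and satisfies \eqref{eq:invariant}, and Waiter offers $O$. For $v\in U$, let
$$
\mu(v)=w\bigl(\{u:\ (u,v)\text{ is usable}\}\bigr).
$$

\begin{lemma}\label{lem:X}
Every $v\in X$ satisfies $\mu(v)\ge1/2$.
\end{lemma}

\begin{proof}
Let $X'$ be the set of vertices of $X$ with depth less than $k$. If $d(v)<k$, then every vertex counted in $h(v)$ has depth less than $k$ as well. Each offered edge is counted at most once at each endpoint. Using \eqref{eq:square} and $K_k=1$, we get
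$$
w(X')\le\sum_{v\in X'}w(v)h(v)\le2QK_{k-1}^2\le\frac12.
$$

Now take any $v\in X$, and let $u$ be counted in $h(v)$. Then $d(u)\le d(v)$, and $uv$ is free at the start of the round. As the position is not decided, $d(u)<k$. So either $u\in X'$ or the pair $(u,v)$ is usable. Therefore
$$
\mu(v)\ge h(v)-w(X')\ge\frac12.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:loss}
Suppose that Client chooses $(x,y)$ in step \textnormal{(ii)}, with $\delta=d(y)$. Let $\Psi'$ be the potential after the edges of $O$ are claimed and the vertices of $X$ are deactivated, with no other change. Then
\begin{equation}
\Psi-\Psi'\le
\begin{cases}
4aQK_\delta^2,&\delta<k,\\[2pt]
4aQK_{k-1}^2+2a(a+1)4^kK_\delta,&\delta\ge k.
\end{cases}
\label{eq:loss}
\end{equation}
\end{lemma}

\begin{proof}
Deactivating $X$ lowers $B$ by at most $a\,w(X)$ and removes nonnegative terms from $\Phi$. The new terms of $\Phi$ come from relevant offered edges with both endpoints outside $X$. Each such edge gives a usable pair in at least one direction. Hence
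$$
\Psi-\Psi'\le a\,w(X)+\sum_{v\in U\setminus X}w(v)\mu(v).
$$
For $v\notin X$, we have $\mu(v)\le h(v)<1$. For $v\in X$, Lemma~\ref{lem:X} gives $\mu(v)\ge1/2$. Consequently,
\begin{equation}
\Psi-\Psi'\le2a\sum_{v\in U}w(v)\min\{\mu(v),1\}.
\label{eq:losssum}
\end{equation}
By the choice of $\delta$, only vertices of depth at most $\delta$ contribute to this sum.

Put $j=\min\{\delta,k-1\}$. There are at most $2Q$ usable pairs $(u,v)$, and those with $d(v)<k$ satisfy $w(u)w(v)\le K_j^2$. So the vertices of depth less than $k$ contribute at most $2QK_j^2$ to the sum in \eqref{eq:losssum}. This proves the first case.

Suppose that $\delta\ge k$, and consider a label whose depth lies between $k$ and $\delta$. Since the position is not decided, no two vertices with this label are joined by a free edge. By Lemma~\ref{lem:class}, their total weight is at most $K_\delta+a\le(a+1)K_\delta$. There are at most $4^k$ such labels. Thus the vertices of depth at least $k$ contribute at most $(a+1)4^kK_\delta$, which proves the second case.
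\end{proof}

The next lemma is the reason for using labels. However many edges at $x$ are offered, they add less than $1$ to its new load.

\begin{lemma}\label{lem:load}
Suppose that Client chooses $(x,y)$ in step \textnormal{(ii)}, with $\delta=d(y)<2k$. Immediately after that step, the load of $x$ is at most $2\delta+2$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the old label of $x$, and let $\alpha'=\alpha\cup\{\delta+1\}$ be its new label. The initial segments of $\alpha'$ are $\alpha'$ itself and the initial segments of $\alpha$. If $\alpha'\preceq\beta$, then $\alpha\preceq\beta$ and $d(\beta)>\delta$. Hence every label $\beta$ comparable with $\alpha'$ satisfies
\begin{equation}
\beta\preceq\alpha
\qquad\text{or}\qquad
\bigl(\alpha\preceq\beta\ \text{ and }\ d(\beta)>\delta\bigr).
\label{eq:labels}
\end{equation}

Let $u$ be a vertex counted in the new load of $x$. Its label and weight have not changed in this round, and $\beta=\alpha(u)$ satisfies \eqref{eq:labels}. In particular, $xu$ was relevant at the start of the round.

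If $xu$ was already claimed at that time, then $u$ is counted in $m(x)$. Otherwise $xu\in O$. The second alternative of \eqref{eq:labels} would then make $(x,u)$ a usable pair with $d(u)>\delta$, contrary to Client's choice. So the first alternative holds, and $u$ is counted in $h(x)$.

Since $x\notin X$ and $d(x)\le\delta$, the new load is at most
$$
m(x)+h(x)\le(2\delta+1)+1.\qedhere
$$
\end{proof}

\section{The invariant over one round}
\label{sec:round}

\begin{lemma}\label{lem:round}
Suppose that a round starts in a position that is not decided and satisfies \eqref{eq:invariant}. If Client follows the strategy, then either he completes a path with $2k+1$ edges, or $\Psi_+\ge\Psi$ and \eqref{eq:invariant} holds at the end of the round.
\end{lemma}

\begin{proof}
Step (iii) establishes the bound on the loads and does not lower $\Psi$. It is therefore enough to show that the earlier part of the round does not lower $\Psi$.

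First suppose that no pair is usable. Then $X=\varnothing$ by Lemma~\ref{lem:X}. It follows that no relevant edge is offered, since such an edge would give a usable pair. So $\Psi$ does not change.

Now suppose that Client chooses $(x,y)$. We may assume that $\delta<2k$. Start from the potential $\Psi'$ of Lemma~\ref{lem:loss}. To complete step (ii), deactivate $y$ if it is still active, deactivate $x$, and activate $x$ again with its new label. The two deactivations cost at most $2aK_\delta$. By \eqref{eq:vertex} and Lemma~\ref{lem:load}, the activation adds at least
$$
K_{\delta+1}\bigl(2(\delta+1)+1-(2\delta+2)\bigr)=K_{\delta+1}.
$$
Thus
\begin{equation}
\Psi_+-\Psi\ge K_{\delta+1}-2aK_\delta-(\Psi-\Psi').
\label{eq:balance}
\end{equation}

\medskip
\noindent\textbf{Case 1: $\delta<k$.}
By \eqref{eq:monotone}, we have $K_\delta\le QK_\delta^2$. Substituting \eqref{eq:loss} in \eqref{eq:balance} and using \eqref{eq:square}, we obtain
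$$
\Psi_+-\Psi\ge K_{\delta+1}-6aQK_\delta^2\ge0.
$$

\medskip
\noindent\textbf{Case 2: $\delta\ge k$.}
Here $4aQK_{k-1}^2\le1\le K_\delta$ and $K_{\delta+1}=2^{10k}K_\delta$. Hence
$$
\Psi_+-\Psi\ge\bigl(2^{10k}-1-2a-2a(a+1)4^k\bigr)K_\delta.
$$
Since $a+1\le2^{3k}$, each of $1+2a$ and $2a(a+1)4^k$ is at most $2^{8k+1}$. Their sum is at most $2^{8k+2}\le2^{10k}$, so again $\Psi_+\ge\Psi$.
\end{proof}

\section{Proofs of the theorems}
\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Client follows the strategy of Section~\ref{subsec:strategy} until he completes a path with $2k+1$ edges or reaches a decided position. In either event he wins. Suppose that neither happens.

By \eqref{eq:initial} and Lemma~\ref{lem:round}, the invariant \eqref{eq:invariant} holds after every round, including the last. At that point no edge is free. By Lemma~\ref{lem:class}, the active vertices with any one label have total weight at most
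$$
K_{2k}+a\le2\cdot2^{10k^2}.
$$
There are $4^k$ labels, so
$$
\Psi\le B\le a\cdot4^k\cdot2\cdot2^{10k^2}\le2^{10k^2+5k+1}\le2^{16k^2}<L.
$$
This contradicts \eqref{eq:invariant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For (i), put $\gamma=2^k/(2^k-1)$, so that $1<\gamma\le2$. Condition \eqref{eq:hyp} is equivalent to $Q\le(2^{-23k^2}n)^\gamma$. For large $n$, Theorem~\ref{thm:main} therefore applies with
$$
Q=\bigl\lfloor2^{-46k^2}n^\gamma\bigr\rfloor\ge n,
$$
and Client builds a path with $2k+1\ge\ell$ edges. For $q\ge3n^\gamma$, Waiter prevents a path with $2k\le\ell$ edges by \eqref{eq:DK}.

For the lower bound in (ii), monotonicity allows us to assume that $c\ge1$. Put
$$
\lambda=\log\log n,\qquad k=\lfloor\lambda-2\log\lambda-5\rfloor.
$$
Then $2^k\le(\log n)/(32\lambda^2)$. For large $n$, we also have
$$
\log\bigl(2^{23k^2}Q/n\bigr)\le23\lambda^2+\log(c+1)\le32\lambda^2.
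$$
So the left side of \eqref{eq:hyp} is at most $n\le Q$, and
$$
\cP(n,q)\ge2k+1=2\lambda-O(\log\lambda).
$$

For the upper bound, take $k=\lceil\log(1+\log n)\rceil$. Then $n^{1/(2^k-1)}\le2$. For $q\ge6n$, inequality \eqref{eq:DK} gives $\cP(n,q)<2k=2\lambda+O(1)$.
\end{proof}

\appendix
\section{Large components}
\label{sec:components}

This appendix is independent of Theorems~\ref{thm:main} and~\ref{thm:threshold}. It treats the component game, where no labels are needed.

\begin{theorem}\label{thm:components}
Let $n,q,\sigma$ be positive integers, and put $Q=q+1$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $Q\ge n$ and $(48\sigma^3Q/n)^\sigma\le Q$, then $\cC(n,q)>\sigma$.
\item If $\sigma\ge2$ and $Q\ge2\sigma^4n^{\sigma/(\sigma-1)}$, then $\cC(n,q)\le2\sigma-2$.
\item Fix $c\ge6$, and let $q=\lfloor cn\rfloor$. Then
$$
\Omega\left(\frac{\log n}{\log\log n}\right)\le\cC(n,q)\le O\bigl(\log n\,(\log\log n)^{\log3-1}\bigr).
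$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textnormal{(i)}]
Client uses the product rule of~\cite{forcan2026}, with the maximum in place of the minimum. Each active vertex $v$ now lies in a tree of his graph with $s(v)$ vertices, and these trees are disjoint. Initially all vertices are active and $s(v)=1$. Every pair of active vertices is relevant. Put
$$
z=\frac{48\sigma^3Q}{n},\qquad
w(v)=\frac{z^{s(v)}}{12\sigma Q},\qquad
\Psi=\sum_{v\in U}\bigl(2s(v)-1\bigr)w(v)-\Phi,
$$
with $\Phi$ and $m(v)$ defined as before. Then $\Psi_0=4\sigma^2$.

If a free edge joins active vertices $u,v$ with $s(u)+s(v)>\sigma$, Client waits for it and wins. Suppose that this never happens. Then the strategy below keeps $s(v)\le\sigma$. Since $z^\sigma\le Q$, we have $1/Q\le w(v)\le1$, and every offered edge between active vertices satisfies $Qw(u)w(v)\le(12\sigma)^{-2}$.

Given an offer $O$, let $h(v)$ be the total weight of the active vertices joined to $v$ by an edge of $O$, and let $X=\{v\in U:h(v)\ge1\}$. Call $(u,v)$ usable if $uv\in O$, $u\in U\setminus X$ and $v\in U$. We have
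$$
w(X)\le\sum_{v\in U}w(v)h(v)\le\frac{2}{(12\sigma)^2}\le\frac12.
$$
So $\mu(v)\ge1/2$ for every $v\in X$. If no pair is usable, then no offered edge joins two active vertices, and $\Psi$ does not change.

Otherwise, Client chooses a usable pair $(x,y)$ with maximum product $p=w(x)w(y)$, and claims $xy$. He deactivates $X\cup\{y\}$ and assigns the joined tree to $x$. He then deactivates vertices with $m(v)>2s(v)-1$, one at a time, which does not lower $\Psi$.

As in \eqref{eq:losssum}, the offer and the deactivation of $X$ cost at most
$$
4\sigma\sum_{(u,v)\text{ usable}}w(u)w(v)\le8\sigma Qp.
$$
Deactivating $x$ and $y$ costs at most $2\sigma(w(x)+w(y))\le4\sigma Qp$. We now activate $x$ again. Its new weight is $12\sigma Qp$. Its new load is at most $m(x)+h(x)\le2s(x)$, and its new coefficient is $2s(x)+2s(y)-1\ge2s(x)+1$. So the activation adds at least $12\sigma Qp$, and $\Psi_+\ge\Psi$.

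When all edges are claimed, the bound on the loads gives $w(U)\le1+(2\sigma-1)=2\sigma$. Then $\Psi\le(2\sigma-1)2\sigma<\Psi_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of \textnormal{(ii)}]
Waiter imposes on Client the smallest-sum rule that Clemens et al.~\cite{clemens2015} used for Avoider. The \textit{sum} of a free edge between two different components of Client's spanning graph is the sum of their sizes. For $s=2,\ldots,\sigma-1$ in turn, Waiter plays Stage~$s$. In this stage, he offers free edges of sum $s$ as long as there are any. He offers $Q$ of them at a time, or all of them if fewer remain.

Every round of Stage~$s$ creates a component of size $s$, and it creates no new edge of sum at most $s$. Let $t_1=n$, and for $s\ge2$ let $t_s$ be the number of vertices in components of size $s$ at the end of Stage~$s$. At the start of that stage, at most $\frac12\sum_{i+j=s}t_it_j$ free edges have sum $s$. Hence
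$$
t_s\le s\left(\frac1{2Q}\sum_{i+j=s}t_it_j+1\right).
$$

Put $\xi=n^{-1/(\sigma-1)}$, so that $Q\ge2\sigma^4n/\xi$ and $n\xi^{s-1}\ge1$ for $s\le\sigma$. We claim that $t_s\le2\sigma n\xi^{s-1}$ for $s<\sigma$. This holds for $s=1$, and by induction
$$
t_s\le\frac{2\sigma^4n^2\xi^{s-2}}{Q}+\sigma\le(1+\sigma)n\xi^{s-1}\le2\sigma n\xi^{s-1}.
$$

After these stages, all components have size less than $\sigma$, and every free edge between two components has sum at least $\sigma$. The number of such edges is at most
$$
\frac12\sum_{\substack{i,j<\sigma\\ i+j\ge\sigma}}t_it_j
\le2\sigma^4n^2\xi^{\sigma-2}=\frac{2\sigma^4n}{\xi}\le Q.
$$
Waiter offers all of them in one round. Afterwards, every component has at most $2\sigma-2$ vertices, and every free edge lies inside a component.
\end{proof}

\begin{proof}[Proof of \textnormal{(iii)}]
For the lower bound, apply (i) with $\sigma=\lfloor\log n/(4\log\log n)\rfloor$. For large $n$, we have $48\sigma^3Q/n\le(\log n)^4$, so the hypothesis holds.

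For the upper bound, we first increase the ratio between the bias and the number of vertices, using a simplified form of a reduction from~\cite{dean2016}. Write $g(N,Q)=\cC(N,Q-1)$. For $Q\ge\max\{2N,18\}$, we claim that
\begin{equation}
g(N,Q)\le3\,g\bigl(N',\lfloor Q/9\rfloor\bigr),
\qquad N'=\left\lfloor\frac{N^2}{2Q}\right\rfloor+1.
\label{eq:reduction}
\end{equation}

Waiter first offers free edges between isolated vertices of Client's graph, as many as allowed in each round, until none is left. Client obtains a matching with at most $N'$ edges. For each matching edge in turn, Waiter then offers all free edges from its endpoints to the currently isolated vertices, if there are any. Now Client has at most $N'$ nontrivial components, each with at most three vertices, and every free edge joins two of them.

Regard these components as vertices of $K_{N'}$. Each edge of $K_{N'}$ represents at most nine free edges. Waiter follows an optimal strategy on $K_{N'}$ with offers of size at most $\lfloor Q/9\rfloor$, and each time offers all the free edges that are represented. If there are none, he imagines an arbitrary reply. This proves \eqref{eq:reduction}.

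By monotonicity, we may start with $N_0=n$ and $Q_0=6n$. Put $r_j=Q_j/N_j$, and apply \eqref{eq:reduction} to obtain $(N_{j+1},Q_{j+1})$ as long as $r_j<(\log n)^5$. While $Q_j\ge\sqrt n$, the quantity $N_j^2/Q_j=Q_j/r_j^2$ tends to infinity with $n$, so
$$
r_{j+1}=\left(\frac29-o(1)\right)r_j^2\ge\frac{r_j^2}{5}.
$$
Thus $r_j\ge5(6/5)^{2^j}$, and the process stops after $J$ steps, where $2^J=O(\log\log n)$. Since $Q_j\ge6n/10^j$, the condition $Q_j\ge\sqrt n$ holds throughout.

Finally, let $\sigma=1+\lceil\log n/\log\log n\rceil$. Then $N_J^{1/(\sigma-1)}\le\log n$ and $2\sigma^4\le(\log n)^4$ for large $n$. As $r_J\ge(\log n)^5$, part (ii) gives $g(N_J,Q_J)\le2\sigma$. Therefore
$$
\cC(n,q)\le3^J\cdot2\sigma=O\bigl(\log n\,(\log\log n)^{\log3-1}\bigr).\qedhere
$$
\end{proof}

\begin{remark}
For linear bias, we have not determined the second-order term of $\cP(n,q)$ or the exact power of $\log\log n$ in $\cC(n,q)$. Our results also do not locate the bias at which Client's longest path ceases to have linear length. By~\cite{dean2016}, it lies between $(1/2-o(1))n$ and $n$.
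\end{remark}

\end{document}
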